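\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Fraisse}{Fra\"iss\'e}
\newcommand{\res}{\upharpoonright}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cl}{\mathrm{cl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The domination closure of selection maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C30, 05E45, 57N60, 57Q05, 57R60}
\keywords{Projective \Fraisse{} limit, domination closure, cellular map, near-homeomorphism, homotopy $4$-sphere, Schoenflies conjecture}

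\begin{abstract}
Panagiotopoulos and Solecki placed the domination closure of the selection maps on the $n$-simplex between the hereditarily cellular maps and the restricted near-homeomorphisms. For $n\geq 4$, they identified it only under the four-dimensional PL-Poincar\'e conjecture. We compute this closure with no hypothesis, for every finite complex. It consists of the maps whose duals are contractible and whose four-dimensional duals embed piecewise linearly in $S^4$. We also determine exactly when each of the two earlier bounds is attained.

Along the way we close a known gap in the proof that selections have projective amalgamation, so the generic combinatorial $n$-simplex exists. We show that its face-preserving automorphisms are dense in the face-preserving homeomorphisms of the simplex if and only if $n\leq 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

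\section{Introduction}

Projective \Fraisse{} theory, which goes back to Irwin and Solecki \cite{IS}, presents a compact space as a quotient of a generic inverse limit of finite structures. Panagiotopoulos and Solecki \cite{PS} proposed such a presentation of the $n$-simplex $\Delta$, based on a category $\cS(\Delta)$ of \emph{selection maps}. The finite traces of the symmetries of the limit form a larger category $[\cS(\Delta)]$, the \emph{domination closure} of $\cS(\Delta)$. Their main estimate \cite[Theorem 1.4]{PS} reads
\begin{equation}\label{E:PS}
\cS(\Delta)\subseteq\cC(\Delta)\subseteq[\cS(\Delta)]\subseteq\cH(\Delta),
\end{equation}
where $\cC(\Delta)$ consists of the hereditarily cellular maps and $\cH(\Delta)$ of the restricted near-homeomorphisms. They obtain $\cC(\Delta)=\cH(\Delta)$ for $n<4$, and for all $n$ under the four-dimensional PL-Poincar\'e conjecture.

Two later developments bear on this theorem. First, Solecki \cite{So} reported a gap in the proof of projective amalgamation for $\cS(\Delta)$, which left the limit undefined. He then proved amalgamation, and identified the quotient of the limit, for the broader category of weld-division maps. Second, counterexamples to the four-dimensional Poincar\'e conjecture, in its equivalent smooth form, have been announced in \cite{OAI}. If they are correct, the hypothesis under which \eqref{E:PS} was known to determine $[\cS(\Delta)]$ is false.

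Here we compute the domination closure unconditionally and in all dimensions. The answer is a third category, lying between the two bounds. To find it, we attach to each restricted near-homeomorphism a family of homotopy $4$-spheres, its \emph{labels}. Labels add under composition, they can be prescribed almost freely, and two maps with equal labels can be amalgamated. It follows that a map lies in the domination closure precisely when its labels are invertible under connected sum.

\subsection{An outline of results}

Throughout, $K$ is a non-empty finite simplicial complex; the case $K=\Delta$ is that of \eqref{E:PS}. We write $\beta A$ for the barycentric subdivision of a complex $A$, and $\beta f$ for the map induced on subdivisions by a simplicial map $f$. An {\bf elementary selection} is a map $s\colon\beta A\to A$ with $s(\sigma)\in\sigma$ for all $\sigma\in A$. The category $\cS(K)$ has objects $\beta^kK$, $k\geq0$, and is generated by the elementary selections under composition and $f\mapsto\beta f$. We begin by confirming the statement of \cite[Theorem 1.1]{PS}.

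\begin{theorem}\label{T:fraisse}
\begin{enumerate}
\item[(i)] $\cS(K)$ is a projective \Fraisse{} category.
\item[(ii)] The edge relation of its limit $\mathbb K$ is an equivalence relation, and the quotient is homeomorphic to $|K|$ by a homeomorphism respecting faces.
\end{enumerate}
\end{theorem}

For $A=\beta^kK$ and $X\in K$, let $A_X$ be the part of $A$ that subdivides $X$. A simplicial map $f\colon B\to A$ is {\bf face-preserving} if $f(B_X)=A_X$ for all $X\in K$; we write $f_X\colon B_X\to A_X$ for its restrictions. These maps form a category $\cR(K)$. A category $\cF$ is {\bf dominating} in a category $\cF'\supseteq\cF$ if each $f\in\cF'$ has some $g\in\cF'$ with $f\circ g\in\cF$. The {\bf domination closure} $[\cF]$ is the largest such $\cF'$ inside the ambient category, here $\cR(K)$.

Following Cohen \cite{Co1}, the {\bf dual} to $\sigma\in A$ with respect to $f\colon B\to A$ is
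\[
D(\sigma,f)=\big\{\{\tau_0\subsetneq\dots\subsetneq\tau_k\}\in\beta B\mid\sigma\subseteq f(\tau_0)\big\}.
\]
The {\bf duals of} a face-preserving map $f$ are the complexes $D(\sigma,f_X)$ with $X\in K$ and $\sigma\in A_X$. They are PL manifolds. We consider three classes of maps in $\cR(K)$.
\begin{enumerate}
\item[---] $f\in\cC(K)$, or $f$ is {\bf hereditarily cellular}, if all its duals are PL balls.
\item[---] $f\in\cE(K)$ if all its duals are contractible and those of dimension $4$ admit PL embeddings into $S^4$.
\item[---] $f\in\cH(K)$, or $f$ is a {\bf restricted near-homeomorphism}, if $|f|$ is a uniform limit of homeomorphisms taking each $|B_X|$ onto $|A_X|$.
\end{enumerate}
The following is our main result.

\begin{theorem}\label{T:main}
For every finite complex $K$, we have $[\cS(K)]=\cE(K)$.
\end{theorem}

Next we compare $[\cS(K)]$ with the bounds in \eqref{E:PS}. A PL homotopy $4$-sphere $\Sigma$ is {\bf invertible} if $\Sigma\#\Sigma'$ is the standard sphere for some $\Sigma'$. The four-dimensional {\bf PL-Schoenflies conjecture} asserts that every PL $3$-sphere in $S^4$ splits it into two PL balls.

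\begin{theorem}\label{T:compare}
Let $n=\dim K$.
\begin{enumerate}
\item[(i)] If $n\leq4$, then $[\cS(K)]=\cH(K)$. If $n\leq 3$, both equal $\cC(K)$.
\item[(ii)] If $n\geq4$, then $\cC(K)=[\cS(K)]$ if and only if the four-dimensional PL-Schoenflies conjecture holds.
\item[(iii)] If $n\geq5$, then $[\cS(K)]=\cH(K)$ if and only if every PL homotopy $4$-sphere is invertible.
\item[(iv)] If $n\geq5$, then $\cC(K)=\cH(K)$ if and only if the four-dimensional PL-Poincar\'e conjecture holds.
\end{enumerate}
\end{theorem}

The spheres of \cite[Theorem 1.1(2)]{OAI} are asserted to be non-invertible; we take the statement from \cite{Ve}. Granting that assertion, the upper bound in \eqref{E:PS} is attained exactly when $n\leq4$. None of our theorems depends on \cite{OAI}. We do not decide whether the lower bound is attained for $n\geq4$; by (ii), this is the Schoenflies problem itself.

The category $[\cS(K)]$ is the least member of a family. Let $\Theta$ be the monoid of oriented PL homotopy $4$-spheres. Call a submonoid $M\subseteq\Theta$ {\bf saturated} if it is closed under reversing orientations and passing to connected summands. Let $\cH^M(K)$ consist of the maps in $\cH(K)$ whose four-dimensional duals, capped with balls, belong to $M$.

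\begin{theorem}\label{T:family}
For each saturated $M$, the class $\cH^M(K)$ is a projective \Fraisse{} category equal to its own domination closure. In particular, this holds for $\cH(K)$. If $\dim K\geq5$, the limits obtained from distinct $M$ admit no face-preserving isomorphism.
\end{theorem}

Finally, we settle the approximation problem that motivated domination closure in \cite{PS}. Let $\mathrm{Homeo}_K$ be the group of homeomorphisms of $|K|$ that map each face onto itself, with the uniform topology, and let $\mathrm{PL}_K$ be the subgroup of PL ones. Let $G_K\subseteq\mathrm{Homeo}_K$ be the group induced by the face-preserving automorphisms of $\mathbb K$, through the quotient map constructed in Section~\ref{Su:quot}.

\begin{theorem}\label{T:dense}
The groups $G_K$ and $\mathrm{PL}_K$ have the same closure. It consists of those $h\in\mathrm{Homeo}_K$ whose restriction to each four-dimensional face is a uniform limit of face-preserving PL homeomorphisms. Moreover, $G_K$ is dense in $\mathrm{Homeo}_K$ if and only if $\dim K\leq3$.
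\end{theorem}

Several ideas below are borrowed. The use of duals to study $[\cS(\Delta)]$ comes from \cite{PS}. Replacing dual cells one at a time by contractible manifolds is the resolution technique of Cohen \cite{Co2} and Sullivan \cite{Su}. The space in Proposition~\ref{P:realize} is a version of Segal's space of a cover \cite{Se}, and Lemma~\ref{L:swindle} is a finite form of Mazur's swindle \cite{Ma}. The failure of PL approximation in dimension four is due to Donaldson and Sullivan \cite{DS}.

\subsection{Organization of the paper}

Section~\ref{S:back} lists the results we quote. Section~\ref{S:amalg} proves amalgamation for selections. Section~\ref{S:systems} classifies systems of contractible manifolds. Section~\ref{S:maps} applies this classification to simplicial maps and proves Theorems~\ref{T:main}--\ref{T:family}. Section~\ref{S:approx} proves Theorems~\ref{T:fraisse}(ii) and \ref{T:dense}. We use neither \eqref{E:PS} nor the theory of stellar moves developed in \cite{PS}.

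\subsection{A review of standard notions}

We often use one letter for a complex and its polyhedron, and for a simplicial map and its realization. We abbreviate $f\circ g$ to $fg$. A {\bf fiber} is the preimage of a point of the polyhedron. Balls, spheres and manifolds are PL unless stated otherwise, and contractible spaces are non-empty.

A {\bf derived subdivision} of $A$ is a realization of $\beta A$ in which the vertex $\sigma$ is placed at an arbitrary interior point of the simplex $\sigma$. We write $D(\sigma,A)$ for $D(\sigma,\mathrm{id}_A)$. Given $f\colon B\to A$, realize $\beta A$ using the barycenters $\hat\sigma$, and realize $\beta B$ by placing each $\tau$ over the barycenter of $f(\tau)$. Then $\beta f$ and $f$ are the same map of polyhedra, and
\begin{equation}\label{E:geom}
D(\sigma,f)=f^{-1}\big(D(\sigma,A)\big).
\end{equation}

\section{Background in projective \Fraisse{} theory and PL topology}\label{S:back}

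\subsection{Generic sequences and their limits}\label{Su:generic}

See \cite{IS} and \cite[Section 2]{PS} for this material. A countable category $\cF$ is {\bf projective \Fraisse{}} if any two objects receive morphisms from a common object, and any $f_1,f_2$ with a common codomain satisfy $f_1g_1=f_2g_2$ for some $g_1,g_2\in\cF$. The second condition is {\bf projective amalgamation}. Such a category has a {\bf generic sequence} $(A_k,f^l_k)$: every object receives a morphism from some $A_k$, and for each $e\colon B\to A_k$ in $\cF$ there are $l>k$ and $e'\in\cF$ with $ee'=f^l_k$.

Let $\cF\subseteq\cR(K)$. The limit $\mathbb A$ of the sequence has as vertices the threads $x=(x_k)$ of vertices. A finite set of threads is a face if all its projections are faces. The limit has subcomplexes $\mathbb A_X$, $X\in K$, and it is unique up to a continuous isomorphism preserving them. Such isomorphisms are called {\bf face-preserving}. We need two standard facts.
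\begin{enumerate}
\item[(L1)] For each $g\colon A_l\to A_k$ in $\cF$, some face-preserving automorphism $\phi$ of $\mathbb A$ satisfies $\phi(x)_k=g(x_l)$ for all $x$.
\item[(L2)] Let $\phi\colon\mathbb B\to\mathbb A$ be a face-preserving isomorphism between two such limits, possibly of different categories, and fix $k$. There are $g_0,g_1,\ldots\in\cR(K)$ and $l$ such that $\phi(x)_k=g_0(x_l)$ for all $x$, the maps $g_{2i}g_{2i+1}$ are the bonding maps of a subsequence of $(A_j)$, and the maps $g_{2i+1}g_{2i+2}$ are those of a subsequence of $(B_j)$.
\end{enumerate}
The first is projective ultrahomogeneity. For the second, use uniform continuity to factor $\phi$ and $\phi^{-1}$ alternately through finite levels.

\subsection{Survey of results from the literature}

We freely use regular neighborhoods, the disc theorem, the PL annulus theorem, the fact that a collapsible manifold is a ball, and Newman's theorem that the closed complement of a $d$-ball in a $d$-sphere is a ball; see \cite[Chapter 3]{RS}. We also use the following.
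\begin{enumerate}
\item[(F1)] For $d\ne4$, a closed manifold homotopy equivalent to $S^d$ is a sphere (Perelman, Smale; see \cite[Section 6.6]{PS} for references). Hence, by Newman's theorem, a compact contractible $d$-manifold bounded by a sphere is a ball if $d\neq 4$.
\item[(F2)] Every homotopy $4$-sphere bounds a compact contractible $5$-manifold \cite{Ke}. Here and below we use that the smooth and PL classifications of $4$-manifolds agree.
\item[(F3)] A product structure on the side of a simply connected relative $h$-cobordism of dimension $6$ extends over the cobordism \cite[Chapter 6]{RS}.
\item[(F4)] A compact contractible topological manifold bounded by a topological sphere is a topological ball. Beyond (F1), we need this in dimensions $4$ and $5$, where it follows from \cite{Fr,Ne,Br}.
\item[(F5)] A PL map between compact polyhedra with contractible fibers is a homotopy equivalence \cite{Sm}.
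\item[(F6)] Let $f\colon N\to A$ be simplicial, where $N$ is a compact $d$-manifold, and let $\sigma\in f(N)$. Then $D(\sigma,f)$ is a manifold of dimension $d-\dim\sigma$ with boundary
\[
D(\sigma,f\res\partial N)\cup\bigcup_{\tau\supsetneq\sigma}D(\tau,f).
\]
It collapses to $f^{-1}(\hat\sigma)$, which is homeomorphic to the fiber over any interior point of $\sigma$ \cite[Section 5]{Co1}.
\item[(F7)] Every subdivision of a finite complex $A$ is subdivided by an iterated derived subdivision of $A$ \cite[Chapter 1]{Ze}.
\end{enumerate}

We write the commutative monoid $\Theta$ additively, with $0=S^4$. Let $\Sigma^{+}=\Sigma$, and let $\Sigma^{-}$ be $\Sigma$ with the opposite orientation. The group $\Theta^\times$ of invertible elements is the smallest saturated submonoid.

A {\bf homotopy $4$-ball} is a compact contractible $4$-manifold $W$ bounded by a $3$-sphere. If $W$ is oriented, capping it with a ball gives $\langle W\rangle\in\Theta$. This class is additive under boundary connected sum, and it is $0$ exactly when $W$ is a ball. The closed complement of a homotopy $4$-ball in $S^4$ is again one. Therefore
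\begin{equation}\label{E:embed}
W\text{ embeds in }S^4\iff\langle W\rangle\in\Theta^\times.
\end{equation}
Every $3$-sphere in $S^4$ splits it into two homotopy $4$-balls, so the PL-Schoenflies conjecture says that $\Theta^\times=\{0\}$. The PL-Poincar\'e conjecture says that $\Theta=\{0\}$.

\section{Projective amalgamation for selection maps}\label{S:amalg}

The gap reported in \cite{So} lies in the claim that if $h$ can be amalgamated with every selection, then so can $\beta h$. We avoid this claim by amalgamating two generators by means of two generators. The identity \eqref{E:square} below is taken from \cite{PS}.

\begin{proof}[Proof of Theorem~\ref{T:fraisse}(i)]
Only amalgamation needs proof. Call $\beta^is$ a {\bf generator} if $i\geq0$ and $s\in\cS(K)$ is an elementary selection. Since $\beta$ is a functor, every non-identity map in $\cS(K)$ is a composition of generators.

Let $f\colon B\to A$ be simplicial and let $s\colon\beta A\to A$ be an elementary selection. For $\tau\in B$, choose $s'(\tau)\in\tau$ that $f$ maps to $s(f(\tau))$. Then $s'$ is an elementary selection and
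\begin{equation}\label{E:square}
f\circ s'=s\circ\beta f.
\end{equation}
Now let $\beta^is$ and $\beta^jt$ be generators with a common codomain, say with $i\leq j$. Use \eqref{E:square} with $f=\beta^{j-i}t$ and apply $\beta^i$ to get
\[
\beta^jt\circ\beta^is'=\beta^is\circ\beta^{j+1}t.
\]
So any two generators with a common codomain lie in a commuting square all four of whose sides are generators. A composition of $p$ generators and a composition of $q$ generators are then amalgamated by filling a $p\times q$ grid with such squares, starting at the common codomain.
\end{proof}

\section{Results on systems of contractible manifolds}\label{S:systems}

\subsection{Systems and their labels}

Let $P$ be a finite poset. A {\bf system} indexed by $P$ is a polyhedron $E$ with subpolyhedra $E_p$, $p\in P$, called {\bf blocks}, such that
\begin{enumerate}
\item[---] each $E_p$ is a compact contractible manifold;
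\item[---] the interiors of the blocks partition $E$;
\item[---] $\partial E_p=\bigcup_{q<p}E_q$.
\end{enumerate}
Minimal blocks are points, so, by induction, $\dim E_p$ depends only on $P$ and $p$. We denote it by $\dim p$. An {\bf ideal} is a downward closed set $Q\subseteq P$; we put $E_Q=\bigcup_{q\in Q}E_q$.

For the rest of this section, fix a system $D$ whose blocks are oriented balls, and let $E$ be any system indexed by the same poset. A {\bf block map} $\theta\colon E\to D$ is a continuous map with $\theta(E_p)\subseteq D_p$ for all $p$. As blocks are contractible, induction over $P$ shows that a block map between any two systems indexed by $P$ exists and is unique up to homotopy through block maps. Hence $\theta$ restricts to homotopy equivalences $E_Q\to D_Q$ and $(E_p,\partial E_p)\to(D_p,\partial D_p)$. We orient $E_p$ so that the latter has degree one.

By (F1), $\partial E_p$ is a sphere if $\dim p\ne5$, and $E_p$ is a ball if $\dim p\ne4,5$. The {\bf labels} of $E$ are
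\[
\lambda_E(p)=\langle E_p\rangle\in\Theta,\qquad\text{for }\dim p=4.
\]

\begin{lemma}\label{L:link}
Let $Q$ be an ideal. If $D_Q$ is a manifold, then so is $E_Q$, and their boundaries are unions of corresponding blocks.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be interior points of $E_p$ and $D_p$. Triangulate so that they are vertices and all blocks are subcomplexes. The point $x$ lies in $E_q$ exactly when $q\geq p$; let $L_q$ be its link in $E_q$. Then $L_p$ is a sphere of dimension $\dim p-1$, possibly empty. For $q>p$, the link $L_q$ is a ball with boundary $\bigcup_{p\leq r<q}L_r$. The interiors of these links are disjoint. The links of $y$ have the same description.

Start with any PL homeomorphism between the two spheres, and extend it over the balls one at a time by coning. It follows that $x$ in $E_Q$ and $y$ in $D_Q$ have PL homeomorphic links whenever $p\in Q$.
\end{proof}

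\subsection{Classification of systems}

\begin{theorem}\label{T:systems}
\begin{enumerate}
\item[(i)] If systems $E,E'$ indexed by $P$ have the same labels, there is a PL homeomorphism $E\to E'$ taking each $E_p$ onto $E'_p$.
\item[(ii)] Every function $\lambda\colon\{p\mid\dim p=4\}\to\Theta$ equals $\lambda_E$ for some $E$.
\item[(iii)] For every $E$, there is a topological homeomorphism $E\to D$ taking each $E_p$ onto $D_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part we treat one block at a time, in order of increasing dimension.

(i) We must extend a block-preserving PL homeomorphism $\phi\colon\partial E_p\to\partial E'_p$ over $E_p$. By uniqueness of block maps, $\phi$ preserves orientation. If $\dim p\ne4,5$, extend it by coning.

If $\dim p=4$, there is an orientation-preserving PL homeomorphism between the capped blocks. By the disc theorem, we may assume that it maps cap to cap by the cone on $\phi$. Its restriction to $E_p$ is the desired extension.

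If $\dim p=5$, glue $E_p$ and $E_p'$ to the two ends of $\partial E_p\times[0,1]$, by the identity and by $\phi$. The result is a simply connected homology $5$-sphere, so by (F1) it bounds a $6$-ball. This ball is a relative $h$-cobordism from $E_p$ to $E'_p$ with side $\partial E_p\times[0,1]$. Now (F3) gives the extension.

(ii) Suppose the blocks below $p$ have been built. By Lemma~\ref{L:link}, their union is a closed manifold, and it is homotopy equivalent to $\partial D_p$. If $\dim p=5$, attach a contractible manifold given by (F2). Otherwise the union is a sphere. Attach a ball if $\dim p\neq4$. If $\dim p=4$, attach a homotopy $4$-ball representing $\lambda(p)$, respecting the orientation of the boundary.

(iii) Inductively, $\partial E_p$ is homeomorphic to $\partial D_p$. So $E_p$ is a topological ball by (F4), and we extend by coning.
\end{proof}

\begin{corollary}\label{C:sum}
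Let $Q$ be an ideal such that $D_Q$ is a homotopy $4$-ball. Orient $D_Q$, and for $p\in Q$ of dimension $4$, let the sign $\epsilon_p$ compare this orientation with that of $D_p$. Then $E_Q$ is a homotopy $4$-ball. If it is oriented so that $\theta\colon E_Q\to D_Q$ has degree one, then $\epsilon_p$ also compares $E_Q$ with $E_p$, and
\[
\langle E_Q\rangle=\langle D_Q\rangle+\sum_{p\in Q,\ \dim p=4}\lambda_E(p)^{\epsilon_p}.
\]
\end{corollary}

\begin{proof}
Inside each four-dimensional block $D_p$ with $p\in Q$, replace a small ball by a homotopy $4$-ball representing $\lambda_E(p)$. The resulting system, indexed by $Q$, has a block map to $D_Q$ that is the identity off the inserted pieces, and the conclusions are clear for it. Theorem~\ref{T:systems}(i) identifies it with $E_Q$.
\end{proof}

\section{Categories of maps and computation of the domination closure}\label{S:maps}

\subsection{Definitions of the categories}

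As in \cite{PS}, it helps to allow more triangulations. A {\bf $K$-complex} is a finite complex $A$ that is the union of subcomplexes $A_X$, $X\in K$, where $A_X$ is a ball of dimension $\dim X$ and, with $A_\emptyset=\emptyset$,
\begin{equation}\label{E:faces}
A_X\cap A_Y=A_{X\cap Y},\qquad\partial A_X=\bigcup_{Y\subsetneq X}A_Y.
\end{equation}
For $K=\Delta$, these are the stellar simplexes of \cite{PS}. Subdivisions of $K$-complexes are $K$-complexes. By coning, every $K$-complex is PL homeomorphic to $K$, face by face.

The definitions in the introduction make sense for maps between $K$-complexes. We denote the resulting classes by $\cR_\star$, $\cC_\star$, $\cE_\star$, $\cH_\star$ and $\cH_\star^M$.

\subsection{The labels of a near-homeomorphism}\label{Su:labels}

For a $K$-complex $A$, let
\[
P_A=\{(\sigma,X)\mid X\in K,\ \sigma\in A_X\},
\]
where $(\tau,Y)\leq(\sigma,X)$ if $\tau\supseteq\sigma$ and $Y\subseteq X$. The balls $D(\sigma,A_X)$ form a system indexed by $P_A$, with $\dim(\sigma,X)=\dim X-\dim\sigma$. Orient them once and for all. When $\dim X=4$, we require that the balls $D(v,A_X)$ dual to the vertices all inherit their orientations from a single orientation of $A_X$.

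Let $f\colon B\to A$ be face-preserving with contractible duals. By (F6), the boundary of $D(\sigma,f_X)$ is the union of the duals with smaller index. The open simplex $\{\tau_0\subsetneq\dots\subsetneq\tau_k\}$ of $\beta B$ lies in the interior of exactly one dual, namely $D(f(\tau_0),f_X)$ with $X$ least such that $\tau_k\in B_X$. So the duals of $f$ form a system indexed by $P_A$, and $\beta f$ is a block map from it to the system of balls. We denote its labels by $\lambda_f(\sigma,X)$. Corollary~\ref{C:sum} gives
\begin{equation}\label{E:total}
\langle B_X\rangle=\sum_{v\text{ a vertex of }A_X}\lambda_f(v,X),\qquad\text{if }\dim X=4.
\end{equation}
This paragraph used only that the $B_X$ are compact manifolds of dimension $\dim X$ satisfying \eqref{E:faces}.

A {\bf labelling} of $A$ is a function $\lambda$ from the four-dimensional elements of $P_A$ to $\Theta$. It is {\bf balanced} if $\sum_v\lambda(v,X)=0$ for every four-dimensional $X\in K$. By \eqref{E:total}, $\lambda_f$ is balanced whenever $B$ is a $K$-complex.

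\begin{proposition}\label{P:near}
For $f\colon B\to A$ in $\cR_\star$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f\in\cH_\star$;
\item[(b)] all fibers of all the maps $f_X$ are contractible;
\item[(c)] all duals of $f$ are contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
Conditions (b) and (c) are equivalent by (F6).

Assume (a). Let $F=f_X^{-1}(y)$, and let $N$ be a neighborhood of $F$ in $B_X$ that retracts onto $F$. Take a sufficiently small contractible neighborhood $V$ of $y$ in $A_X$, and then a homeomorphism $h\colon B_X\to A_X$ sufficiently close to $f_X$. We get $F\subseteq h^{-1}(V)\subseteq N$. So $F$ is a retract of a contractible space.

Assume (b). Subdivide $A$ and $B$ so that $f$ stays simplicial and $A$ has mesh less than $\varepsilon$; this does not affect (b). By \eqref{E:geom} and Theorem~\ref{T:systems}(iii), some homeomorphism $h$ takes each $f_X^{-1}(D(\sigma,A_X))$ onto $D(\sigma,A_X)$. It takes $B_X$ onto $A_X$ and is within $2\varepsilon$ of $f$.
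\end{proof}

Thus $\cH^M_\star$ consists of the maps in $\cH_\star$ with all labels in $M$. By \eqref{E:embed} and Theorem~\ref{T:systems}(i),
\begin{equation}\label{E:classes}
\cE_\star=\cH_\star^{\Theta^\times},\qquad\cC_\star=\{f\in\cH_\star\mid\lambda_f=0\}.
\end{equation}

\begin{proposition}\label{P:comp}
Let $f\colon B\to A$ and $g\colon C\to B$ be in $\cH_\star$. Then $fg\in\cH_\star$, and
\begin{equation}\label{E:comp}
\lambda_{fg}(\sigma,X)=\lambda_f(\sigma,X)+\sum_\tau\lambda_g(\tau,X)^{\epsilon(\tau,X)},
\end{equation}
where $\tau$ runs over the faces of $B_X$ that $f$ maps bijectively onto $\sigma$. The signs $\epsilon(\tau,X)$ do not depend on $g$. If $\dim X=4$, they do not depend on $\sigma$ or $\tau$ either.
\end{proposition}

\begin{proof}
By (F5), the maps $(fg)_X$ have contractible fibers. Consider the ideal
\[
Q=\{(\tau,Y)\in P_B\mid Y\subseteq X,\ \sigma\subseteq f(\tau)\}.
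\]
Directly from the definition of duals,
\[
D(\sigma,f_X)=\bigcup_{(\tau,Y)\in Q}D(\tau,B_Y),\qquad
D(\sigma,(fg)_X)=\bigcup_{(\tau,Y)\in Q}D(\tau,g_Y).
\]
The four-dimensional elements of $Q$ are the pairs $(\tau,X)$ occurring in \eqref{E:comp}. Since $\beta(fg)=\beta f\circ\beta g$, the block map $\beta g\colon D(\sigma,(fg)_X)\to D(\sigma,f_X)$ has degree one. So Corollary~\ref{C:sum} gives \eqref{E:comp}, with $\epsilon(\tau,X)$ comparing the orientations of $D(\tau,B_X)$ and $D(\sigma,f_X)$.

If $\dim X=4$, the balls $D(\tau,B_X)$ are coherently oriented in $B_X$ by convention, and so are the duals $D(\sigma,f_X)$ by Corollary~\ref{C:sum}. This gives the last assertion.
\end{proof}

In particular, $\cC_\star$ and $\cH^M_\star$, for saturated $M$, are categories. The next lemma reproves \cite[Theorem 6.6(i)]{PS}.

\begin{lemma}\label{L:sel}
If $A$ is a $K$-complex and $s\colon\beta A\to A$ is an elementary selection, then $\beta^is\in\cC_\star$ for all $i\geq0$. Hence $\cS(K)\subseteq\cC(K)$.
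\end{lemma}

\begin{proof}
One obtains $\beta A$ by starring the faces of $A$ in order of decreasing dimension. So $s$ is a composition of maps $e\colon C'\to C$, where $C'$ comes from starring a face $\sigma$ of $C$ at a new vertex $a$, and $e$ sends $a$ to some $b\in\sigma$ and fixes the other vertices. If $b\in\rho\in C$, and both $\rho$ and $(\rho\setminus\{b\})\cup\{a\}$ are faces of $C'_X$, then so is $\rho\cup\{a\}$. Thus each fiber of $e_X$ is a point or an arc, and the same holds for $\beta^ie_X$. By (F6), the duals of $\beta^ie$ are collapsible manifolds, hence balls.
\end{proof}

The following lemma supplies all our upper bounds.

\begin{lemma}\label{L:ladder}
Let $M$ be saturated, and let $g_0,g_1,\ldots\in\cR_\star$ be such that each $g_ig_{i+1}$ is defined and lies in $\cH^M_\star$. Then each $g_i$ lies in $\cH^M_\star$.
\end{lemma}

\begin{proof}
Restrict all maps to a face $X$. Let $F_1$ be a fiber of $g_i$, and put $F_2=g_{i+1}^{-1}(F_1)$ and $F_3=g_{i+2}^{-1}(F_2)$. The map $F_3\to F_1$ is a homotopy equivalence by (F5). It factors through $F_2$, which is contractible, being a fiber of $g_ig_{i+1}$. So $F_1$ is contractible, and all $g_i$ are in $\cH_\star$. By \eqref{E:comp}, each label of $g_i$ is a summand of a label of $g_ig_{i+1}$, and therefore belongs to $M$.
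\end{proof}

\subsection{Maps with prescribed labels}

Being balanced is the only restriction on the labels of a map.

\begin{proposition}\label{P:realize}
For every balanced labelling $\lambda$ of a $K$-complex $A$, there is $f\colon B\to A$ in $\cH_\star$ with $\lambda_f=\lambda$.
\end{proposition}

\begin{proof}
Let $D$ be the system of the balls $D(\sigma,A_X)$. For any system $E$ indexed by $P_A$, put
\[
B_X=\bigcup_{\sigma\in A_X}|\sigma|\times E_{(\sigma,X)}\subseteq|A|\times E,\qquad B=\bigcup_{X\in K}B_X.
\]
Let $T_X$ and $T$ be the spaces obtained in this way from $E=D$.

\smallskip
\noindent{\em Claim 1. The $B_X$ are contractible manifolds of dimension $\dim X$ satisfying \eqref{E:faces}.}
\smallskip

In barycentric coordinates, $D(\sigma,A_X)$ consists of the $y\in|A_X|$ whose largest coordinate is attained at every vertex of $\sigma$. So $T_X$ consists of the pairs $(x,y)\in|A_X|^2$ such that $x_v>0$ implies $y_v=\max_wy_w$. The linear map $(x,y)\mapsto(x+y)/2$ is a bijection from $T_X$ onto $|A_X|$. Indeed, the only preimage of $z$ is given by
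\[
y_v=\min(2z_v,m),\qquad x=2z-y,
\]
where $m$ is the unique number with $\sum_v\min(2z_v,m)=1$. This proves the claim for $T$.

Now $B$ is a system with blocks $|\rho|\times E_{(\sigma,X)}$, for $\emptyset\ne\rho\subseteq\sigma$, and $T$ is a system of balls indexed by the same poset. The subspaces $B_X$ and $T_X$ correspond to the same ideal. So they are homotopy equivalent, and Lemma~\ref{L:link} gives the rest of the claim.

\smallskip
Triangulate $E$ so that the blocks are subcomplexes, order the vertices of $A$ and of $E$, and give $|A|\times E$ the usual product triangulation. Then the $B_X$ are subcomplexes, and the first projection $f\colon B\to A$ is simplicial. The fiber of $f_X$ over an interior point of $\sigma$ is a copy of $E_{(\sigma,X)}$. By (F6), the duals of $f$ are contractible, so $\lambda_f$ is defined and \eqref{E:total} holds.

\smallskip
\noindent{\em Claim 2. There are signs $\eta_p$, independent of $E$, with $\lambda_f(p)=\lambda_E(p)^{\eta_p}$.}
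\smallskip

Let $p=(\sigma,X)$ have dimension $4$. Realize $W=D(\sigma,f_X)$ as in \eqref{E:geom}. It collapses to the four-dimensional submanifold $F=\{\hat\sigma\}\times E_p$. In the closed manifold obtained by capping $W$, a regular neighborhood of $W$ is therefore also a regular neighborhood of $F$. A regular neighborhood of a codimension zero submanifold is obtained by adding a collar. So uniqueness of regular neighborhoods gives $\langle W\rangle=\langle F\rangle$, when $F$ is oriented as a subset of $W$. Let $\eta_p$ compare this orientation with that of $E_p$.

Let $F_0\subseteq W_0$ be the corresponding subsets of $T$, and let $\theta\colon E\to D$ be a block map. The map $\mathrm{id}\times\theta\colon B\to T$ commutes with the projections to $A$ and sends each $B_Y$ into $T_Y$. Hence it is a block map between the two systems of duals, and it has degree one from $W$ to $W_0$. It sends $W\setminus F$ into $W_0\setminus F_0$, and on $F$ it is the degree one map $\theta\colon(E_p,\partial E_p)\to(D_p,\partial D_p)$. Thus $\eta_p$ is the same for $E$ as for $D$, which proves the claim.

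\smallskip
By Theorem~\ref{T:systems}(ii), choose $E$ with $\lambda_E(p)=\lambda(p)^{\eta_p}$. Then $\lambda_f=\lambda$. By Claim~1, $(B_X)_{X\in K}$ is a system indexed by the same poset as the system of simplexes of $K$. Its labels vanish by \eqref{E:total}, because $\lambda$ is balanced. By Theorem~\ref{T:systems}(i), all $B_X$ are balls. So $B$ is a $K$-complex and $f\in\cH_\star$.
\end{proof}

\begin{corollary}\label{C:add}
Let $f\colon B\to A$ be in $\cH_\star$, let $M$ be saturated, and let $\mu$ be a balanced labelling of $A$ with values in $M$. There is $g\in\cH^M_\star$ with $\lambda_{fg}=\lambda_f+\mu$.
\end{corollary}

\begin{proof}
For each four-dimensional $(\sigma,X)\in P_A$, choose one $\tau\in B_X$ that $f$ maps bijectively onto $\sigma$, and give $(\tau,X)$ the label $\mu(\sigma,X)^{\epsilon(\tau,X)}$. Let all other labels be $0$. This labelling of $B$ is balanced by the last assertion of Proposition~\ref{P:comp}. Realize it by a map $g$ and apply \eqref{E:comp}.
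\end{proof}

\subsection{Carrier maps and maps with equal labels}

Let $L$ be a subdivision of a $K$-complex $B$. The {\bf carrier map} $c\colon\beta L\to\beta B$ sends a simplex of $L$ to the smallest simplex of $B$ containing it. It preserves inclusion, so it is simplicial, and a composition of carrier maps is a carrier map. If $L$ is a derived subdivision, identified with $\beta B$, then $c$ selects the largest member of each chain. Therefore the carrier map of an iterated derived subdivision is a composition of elementary selections.

\begin{lemma}\label{L:carrier}
Carrier maps belong to $\cE_\star$. Consequently, for every $K$-complex $B$, there is a map $\beta^kK\to B$ in $\cE_\star$ for some $k$.
\end{lemma}

\begin{proof}
Put $L_0=B$ and $L_1=L$. By (F7), let $L_{i+2}$ be an iterated derived subdivision of $L_i$ that subdivides $L_{i+1}$. Let $c_i\colon\beta L_{i+1}\to\beta L_i$ be the carrier maps. Each $c_ic_{i+1}$ is a composition of elementary selections. In particular, $c_i$ is surjective on each face, so it is face-preserving. Lemmas~\ref{L:sel} and \ref{L:ladder}, with $M=\Theta^\times$, give $c_0\in\cE_\star$.

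For the second statement, identify $|B|$ with $|K|$ by a face-preserving PL homeomorphism. By (F7), some iterated derived subdivision of $K$ subdivides $B$. Follow its carrier map by an elementary selection $\beta B\to B$.
\end{proof}

The next proposition takes the place of the arguments with stellar moves in \cite{PS}.

\begin{proposition}\label{P:match}
Let $f_1\colon B_1\to A$ and $f_2\colon B_2\to A$ be in $\cH_\star$, with $\lambda_{f_1}=\lambda_{f_2}$. There are a composition of elementary selections $g_1\colon\beta^kB_1\to B_1$ and a map $g_2\colon\beta^kB_1\to B_2$ in $\cE_\star$ with $f_1g_1=f_2g_2$.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:systems}(i), we can identify $|\beta B_1|$ with $|\beta B_2|$ by a PL homeomorphism matching the duals of $f_1$ with those of $f_2$. This identification preserves faces, and $D(a,f_1)=D(a,f_2)$ for each vertex $a$ of $A$. By (F7), let $L$ be an iterated derived subdivision of $\beta B_1$ that also subdivides $\beta B_2$.

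Order the vertices of $A$ linearly. For $i=1,2$, let $g_i$ be the composition
\[
\beta L\xrightarrow{\ c_i\ }\beta^2B_i\xrightarrow{\ m_i\ }\beta B_i\xrightarrow{\ t_i\ }B_i.
\]
Here $c_i$ is the carrier map, $m_i$ selects the smallest member of each chain, and $t_i$ selects from each face a vertex with least image under $f_i$. Then $\beta L=\beta^kB_1$ for some $k$, and $g_1$ is a composition of elementary selections. By Lemmas~\ref{L:sel} and \ref{L:carrier}, $g_2\in\cE_\star$.

A simplex $\rho$ of $L$ lies in $D(a,f_i)$ if and only if its carrier $c_i(\rho)$ does, that is, if and only if $a\in f_i(m_ic_i(\rho))$. Hence $f_ig_i(\rho)$ is the least $a$ with $\rho\subseteq D(a,f_i)$. This does not depend on $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Lemma~\ref{L:sel}, Theorem~\ref{T:main} is the case $\cF=\cS(K)$ of part (ii) below. That part also computes the domination closure of the category $\cS_\star(\Delta)$ of \cite{PS}.

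\begin{theorem}\label{T:general}
\begin{enumerate}
\item[(i)] For each $f\colon B\to A$ in $\cE_\star$, there is $g\colon\beta^kA\to B$ in $\cE_\star$ such that $fg$ is a composition of elementary selections.
\item[(ii)] Let $\cF\subseteq\cE_\star$ be a category that contains, with each object $A$, all elementary selections $\beta A\to A$. Then its domination closure, among the face-preserving maps between its objects, consists of all maps in $\cE_\star$ between its objects.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The labels of $f$ are invertible, and their inverses form a balanced labelling. By Corollary~\ref{C:add}, there is $g'\in\cE_\star$ with $\lambda_{fg'}=0$. Apply Proposition~\ref{P:match} to $f_1=\mathrm{id}_A$ and $f_2=fg'$, and let $g=g'g_2$.

(ii) By (i), $\cF$ is dominating in the category described. Conversely, suppose $\cF$ is dominating in $\cF'$ and $g_0\in\cF'$. Choose $g_1,g_2,\ldots\in\cF'$ successively so that $g_ig_{i+1}\in\cF$. Lemma~\ref{L:ladder} gives $g_0\in\cE_\star$.
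\end{proof}

\subsection{Comparison with the lower and upper bounds}

We record a consequence of Proposition~\ref{P:realize}.

\begin{lemma}\label{L:five}
Let $A=\beta^kK$, let $X\in K$ have dimension $5$, and let $\tau$ be an edge of $A_X$. If $M$ is saturated and $\Sigma\in M$, there is $e\in\cH^M(K)$ with codomain $A$ such that $\Sigma$ is a summand of $\lambda_e(\tau,X)$.
\end{lemma}

\begin{proof}
The labelling equal to $\Sigma$ at $(\tau,X)$ and to $0$ elsewhere is balanced. Realize it by a map $B\to A$, precompose with a map $\beta^lK\to B$ from Lemma~\ref{L:carrier}, and apply \eqref{E:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compare}]
We use Theorem~\ref{T:main} and \eqref{E:classes} throughout.

(i) If $n\leq3$, there are no labels. If $n=4$, every label of a map is a term in a sum equal to $0$, by \eqref{E:total}, so it is invertible.

(ii) If $\Theta^\times=\{0\}$, then $\cC(K)=\cE(K)$. Suppose instead that $0\ne\Sigma\in\Theta^\times$. Choose a four-dimensional face $X$ of $K$ and distinct vertices $a,b\in X$. Label $(a,X)$ by $\Sigma$, label $(b,X)$ by its inverse, and let all other labels be $0$. Proposition~\ref{P:realize} gives $f\colon B\to K$ in $\cE_\star$ such that $D(a,f_X)$ is not a ball.

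It remains to make the domain a barycentric subdivision of $K$. As in Lemma~\ref{L:carrier}, let $L$ be an iterated derived subdivision of $K$ that subdivides $B$, with carrier map $c$. Let $t\colon\beta B\to B$ select a vertex outside $f^{-1}(a)$ whenever it can. Then $f'=ftc$ lies in $\cE(K)$. It sends $\rho\in L$ to $a$ exactly when $\rho\subseteq f^{-1}(a)$. So $f'_X$ and $f_X$ have the same fiber over $a$. Both $D(a,f'_X)$ and $D(a,f_X)$ are derived neighborhoods of this fiber in $|B_X|$, so they are PL homeomorphic. Thus $f'\notin\cC(K)$.

(iii) If $\Theta=\Theta^\times$, then $\cE(K)=\cH(K)$. Otherwise, apply Lemma~\ref{L:five} with $M=\Theta$ and a non-invertible $\Sigma$. The resulting map has a non-invertible label.

(iv) By (ii) and (iii), $\cC(K)=\cH(K)$ if and only if $\{0\}=\Theta^\times=\Theta$.
\end{proof}

\subsection{The categories $\cH^M(K)$}

\begin{proof}[Proof of Theorem~\ref{T:family}]
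Selections provide joint projection. Let $f_1,f_2\in\cH^M(K)$ have a common codomain. By Corollary~\ref{C:add}, there are $e_1,e_2\in\cH^M_\star$ such that $f_1e_1$ and $f_2e_2$ both have labels $\lambda_{f_1}+\lambda_{f_2}$. Proposition~\ref{P:match} amalgamates these two maps by maps in $\cE_\star\subseteq\cH^M_\star$. Lemma~\ref{L:carrier} lets us replace the common domain by some $\beta^kK$. So $\cH^M(K)$ is projective \Fraisse{}. It equals its domination closure by Lemma~\ref{L:ladder}, as in the proof of Theorem~\ref{T:general}(ii).

Let $X\in K$ have dimension $5$, and suppose there is a face-preserving isomorphism from the limit of $\cH^M(K)$ to that of $\cH^N(K)$. Take $g_0,g_1,\ldots$ as in (L2). They lie in $\cH(K)$ by Lemma~\ref{L:ladder}. Let $A$ be the domain of $g_0$, and let $\tau$ be an edge of $A_X$ that $g_0$ does not collapse. Given $\Sigma\in M$, take $e$ as in Lemma~\ref{L:five}. By genericity, $g_1\cdots g_{2j}=ee'$ for some $j$ and some $e'\in\cH^M(K)$. Then
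\[
g_0\,e\,e'g_{2j+1}=g_0g_1\cdots g_{2j+1}\in\cH^N(K).
\]
By \eqref{E:comp}, the label of this map at $(g_0(\tau),X)$ has $\Sigma^+$ or $\Sigma^-$ as a summand. So $\Sigma\in N$. Thus $M\subseteq N$, and by symmetry $M=N$.
\end{proof}

\section{Approximation of homeomorphisms by automorphisms}\label{S:approx}

\subsection{The quotient map}\label{Su:quot}

The argument in this subsection follows the plan of \cite[Lemma 3.7 and Section 6.4]{PS}.

\begin{proof}[Proof of Theorem~\ref{T:fraisse}(ii)]
By Theorem~\ref{T:family}, $\cE(K)$ is projective \Fraisse{}. It has a generic sequence of elementary selections $s_k\colon\beta^{k+1}K\to\beta^kK$, $k\geq 0$. Indeed, suppose the sequence has been built up to level $l$, and we must deal with $e\colon B\to\beta^kK$ in $\cE(K)$, where $k\leq l$. Amalgamate to get $ea=s^l_kb$. By Theorem~\ref{T:general}(i), some $bg$ is a composition of elementary selections, and we append these to the sequence.

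Since $\cS(K)$ is dominating in $\cE(K)$, a generic sequence for $\cS(K)$ is also generic for $\cE(K)$. By uniqueness of limits, we may take $\mathbb K$ to be the limit of $(s_k)$.

Realize all $\beta^kK$ barycentrically in $|K|$, and let $\delta_k\to0$ be their meshes. For a vertex $x$ of $\mathbb K$, the closed stars $\St(x_k)$, taken in $\beta^kK$, decrease with $k$, because $x_k\in x_{k+1}$. Let $\pi(x)$ be their unique common point. The map $\pi$ is continuous. It maps $\mathbb K_X$ onto a dense compact subset of $|X|$, hence onto $|X|$. If $\{x,y\}$ is a face, then clearly $\pi(x)=\pi(y)$.

Suppose $\{x_k,y_k\}$ is not a face of $A=\beta^kK$. There is an elementary selection $s\colon\beta A\to A$ that picks $x_k$ and $y_k$ only from singletons. The vertices $\{x_k\}$ and $\{y_k\}$ of $\beta A$ have disjoint closed stars. By genericity, some $s^l_k$ factors through $s$. Then $x_l$ and $y_l$ have disjoint closed stars too, so $\pi(x)\ne\pi(y)$. Thus the edge relation is the kernel of $\pi$, and $\pi$ induces the required homeomorphism.
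\end{proof}

We keep this sequence and this map $\pi$. For a face-preserving automorphism $\phi$ of $\mathbb K$, define $\bar\phi\in G_K$ by $\bar\phi\pi=\pi\phi$.

\begin{lemma}\label{L:two}
\begin{enumerate}
\item[(i)] Each $h\in\mathrm{PL}_K$ is a uniform limit of elements of $G_K$.
\item[(ii)] Each element of $G_K$ is a uniform limit of maps $|g|\colon|K|\to|K|$ with $g\in\cE(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A=\beta^kK$. By (F7), there is an iterated derived subdivision $L$ of $A$ each simplex of which is mapped by $h$ linearly into a simplex of $A$. Regard $L$ as a subdivision of $A$ through $h$, and follow the resulting carrier map by an elementary selection. This gives $g\colon\beta L=\beta^lK\to A$ in $\cE(K)$ with $h(\rho)\subseteq\St(g(\rho))$ for all $\rho\in L$. Take $\phi$ as in (L1).

For a vertex $x$ of $\mathbb K$, the coordinate $x_l$ is a simplex of $L$. It belongs to the subdivision of the subcomplex $\St(x_k)$, since the stars decrease. Pick a point $z$ of this simplex. Then $z$ and $\pi(x)$ lie in $\St(x_k)$, while $h(z)$ and $\bar\phi(\pi(x))$ lie in $\St(g(x_l))$. So the distance from $h$ to $\bar\phi$ is at most $2\delta_k+\omega(2\delta_k)$, where $\omega$ is the modulus of continuity of $h$. Let $k\to\infty$.

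(ii) Given $\phi$ and $k$, take $g=g_0$ from (L2). By Lemma~\ref{L:ladder}, $g\in\cE(K)$. Both $|g|(\pi(x))$ and $\bar\phi(\pi(x))$ lie in $\St(g(x_l))$, so $|g|$ is within $2\delta_k$ of $\bar\phi$.
\end{proof}

\subsection{Approximation by PL homeomorphisms}

On a four-dimensional face, labels can be cancelled against one another while moving points very little.

\begin{lemma}\label{L:swindle}
Let $f\colon B\to A$ be in $\cH_\star$ and let $\dim X=4$. Then $f_X$ is a uniform limit of face-preserving PL homeomorphisms $B_X\to A_X$.
\end{lemma}

\begin{proof}
Subdivide so that $f$ stays simplicial and $A$ has mesh less than $\varepsilon$. Write $E_\sigma=D(\sigma,f_X)$, realized as in \eqref{E:geom}, and $\lambda(v)=\lambda_f(v,X)$. The $\lambda(v)$ sum to $0$, so they lie in the group $\Theta^\times$. Choose a rooted spanning tree of the graph of $A_X$. Let $\mu_v$ be the sum of $\lambda$ over $v$ and its descendants; it is $0$ at the root.

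Let $v$ have parent $w$. The $3$-ball $E_{\{v,w\}}$ is the intersection of $E_v$ and $E_w$. Choose a small $4$-ball $N_v\subseteq E_v$ that meets $\partial E_v$ in a $3$-ball $J_v$ interior to $E_{\{v,w\}}$. Make the balls $N_v$ pairwise disjoint. As $\mu_v$ is invertible, $N_v$ is a boundary connected sum of two homotopy $4$-balls, one of which, $W_v$, represents $\mu_v$. By the disc theorem, we can arrange that $J_v$ misses the other one. Then $W_v\cap\partial E_v=J_v$.

Now transfer each $W_v$ from $E_v$ to $E_w$. That is, with $W_v=\emptyset$ at the root, put
\begin{align*}
E'_v&=\cl(E_v\setminus W_v)\cup\bigcup_{u\text{ a child of }v}W_u,\\
E'_{\{v,w\}}&=\cl(E_{\{v,w\}}\setminus J_v)\cup\cl(\partial W_v\setminus J_v),
\end{align*}
and keep all other duals contained in $B_X$. By Newman's theorem, $E'_{\{v,w\}}$ is a ball, and $E_v$ is a boundary connected sum of $W_v$ and the manifold $\cl(E_v\setminus W_v)$. Hence $E'_v$ is a homotopy $4$-ball, and
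\[
\langle E'_v\rangle=\lambda(v)-\mu_v+\sum_{u\text{ a child of }v}\mu_u=0.
\]
So we have a new system on $B_X$, with the same poset, all of whose blocks are balls. Coning gives a PL homeomorphism $h\colon B_X\to A_X$ taking them onto the balls $D(\sigma,A_Y)$, $Y\subseteq X$. It preserves faces, since the blocks in $\partial B_X$ were not changed. For every $x$, the points $h(x)$ and $f(x)$ lie in duals of equal or adjacent vertices. So $h$ is within $3\varepsilon$ of $f_X$.
\end{proof}

We need three more results from the literature.
\begin{enumerate}
\item[(F8)] For $d\ne4$, a homeomorphism of the $d$-simplex fixing the boundary pointwise is a uniform limit of PL homeomorphisms doing the same. For $d\leq3$, see \cite{Mo,Ha}. For $d\geq5$, first shrink the support radially, and then apply the theorem that concordance implies small isotopy \cite[Essay I, Theorem 4.1]{KS} to the concordance given by the Alexander trick.
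\item[(F9)] Any two locally flat topological $4$-balls in the interior of the $4$-simplex are carried one onto the other by a homeomorphism fixing the boundary pointwise. This is a standard consequence of Quinn's annulus theorem \cite{Qu}.
\item[(F10)] Some open subset of $\mathbb R^4$ is homeomorphic, but not PL homeomorphic, to $\mathbb R^4$; see \cite{DF}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
Let $\Gamma$ be the closed set of those $h\in\mathrm{Homeo}_K$ that satisfy the condition on four-dimensional faces. Lemmas~\ref{L:two} and \ref{L:swindle} give $\overline{\mathrm{PL}_K}\subseteq\overline{G_K}\subseteq\Gamma$.

Let $h\in\Gamma$. We approximate $h$ by induction on skeleta. Suppose face-preserving PL homeomorphisms $u_i$ of the $(d-1)$-skeleton converge to the restriction of $h$. Let $X$ be a $d$-dimensional face, and restrict the $u_i$ to $\partial X$. For a homeomorphism $u$ of $\partial X$, let $C(u)$ be its cone from the barycenter. The operation $C$ is continuous and preserves being PL.

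There are face-preserving PL homeomorphisms $v_i$ of $X$ converging to $h\res X$. For $d=4$, this is the hypothesis. For $d\ne4$, write $h\res X=w\circ C(h\res\partial X)$, approximate $w$ by maps $w_i$ as in (F8), and put $v_i=w_i\circ C(u_i)$. In either case, the maps
\[
C\big(u_i\circ(v_i\res\partial X)^{-1}\big)\circ v_i
\]
extend $u_i$ and converge to $h\res X$. This completes the induction, so $\Gamma=\overline{\mathrm{PL}_K}=\overline{G_K}$. In particular, $G_K$ is dense if $\dim K\leq3$.

Suppose now that $G_K$ is dense and $K$ has a four-dimensional face $X$. Every homeomorphism of $X$ fixing $\partial X$ pointwise extends to an element of $\mathrm{Homeo}_K$: use the identity on the rest of the $4$-skeleton, and then cone. So every such homeomorphism is a uniform limit of PL ones. We show that this is impossible; compare \cite{DS}.

Place the open set $R$ from (F10) in the interior of $X$, and fix a PL $4$-ball $J$ in that interior. A compact set $Z\subseteq R$ lies in the interior of a locally flat topological ball in $R$. By (F9), this ball is $h(J)$ for a homeomorphism $h$ of $X$ fixing the boundary. If $u$ is a PL homeomorphism close enough to $h$, then $u(J)$ is a PL ball in $R$ with $Z$ in its interior. Thus $R$ is the union of a sequence of PL balls, each in the interior of the next. By the PL annulus theorem, $R$ is PL homeomorphic to $\mathbb R^4$, a contradiction.
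\end{proof}

\end{document}
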